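\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}

\title{Unimodularity of homogeneous supermanifolds\\ by the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
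Consider the quotient $\cG/\cH$ of a Lie supergroup by a closed subsupergroup. Alldridge and Hilgert proved that its Berezinian bundle has a non-zero invariant section if and only if it is equivariantly trivial, if and only if $\cH$ acts trivially on $\Ber((\fg/\fh)^*)$, and that the section is then unique up to a constant. We obtain this theorem by substitution in one scalar identity, the chain rule for the Jacobian of the action. The proof uses neither associated bundles nor Harish-Chandra pairs, and it gives a formula for the invariant section in every chart.
\end{abstract}

\section{Introduction}

A homogeneous space $G/H$ of a Lie group has a non-zero invariant form of top degree exactly when $\det\Ad_{\fg/\fh}=1$ on $H$. The familiar proof takes a volume element at the base point $o$ and moves it around by the group; see \cite[Chapter I, \S 1]{helgason}.

For a Lie supergroup $\cG$ and a closed subsupergroup $\cH$, forms of top degree are replaced by sections of the Berezinian bundle. Such a section is not determined by its values at ordinary points, so the familiar proof does not apply as it stands. The criterion in this setting is the main theorem of Alldridge and Hilgert \cite[Theorem 4.13]{ah}: a non-zero invariant section exists if and only if the $\cH$-module $\Ber((\fg/\fh)^*)$ is trivial.

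Their proof starts from the super version of Godement's theorem and constructs quotients by free proper actions, principal bundles and associated bundles. It then identifies $T(\cG/\cH)$ with $\cG\times^{\cH}\fg/\fh$ by means of the tangent supergroup, and shows that the Berezinian commutes equivariantly with the formation of associated bundles.

\medskip\noindent
We give a proof (Theorem \ref{th:main}) which needs none of these steps. Let $j_{yx}(g,p)$ be the Berezinian of the Jacobian matrix of $p\mapsto gp$, computed in a chart $x$ at $p$ and a chart $y$ at $gp$. The chain rule reads
\[
	j_{zx}(gk,p)=j_{zy}(g,kp)\,j_{yx}(k,p)\ .
\]
Because the charts are allowed to vary, $j$ contains both the transition functions of the Berezinian bundle (at $g=1$) and the action on it. Hence a single equation says that local sections glue and that the result is invariant. If $e$ is a chart at $o$, this equation forces the coefficient of the section in the chart $x$ to be a constant multiple of
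\[
	go\longmapsto j_{xe}(g,o)^{-1}\ .
\]
This expression is well defined exactly when $j_{ee}(h,o)=1$ on $\cH$, which is the criterion. In that case, the equation to be checked is the chain rule again.

\medskip\noindent
The underlying idea is classical. It is Mackey's principle that a cocycle of a transitive action is a coboundary when it is trivial on the stabiliser; see \cite[Chapter V]{varadarajan}. What we add is the observation that, applied to Jacobians indexed by pairs of charts and evaluated on generalised points, it proves the whole theorem without any theory of equivariant bundles.

In supergeometry, the closest result besides \cite{ah} is Santi's correspondence between invariant tensor fields and isotropy invariant tensors \cite[Theorem 3.16]{santi}. It is formulated with Harish-Chandra pairs, and Berezinians are not in general tensor fields. Later accounts of super vector bundles and associated bundles are given in \cite{bcc,cfv}. To deduce the criterion from that theory, one has to recognise $\Ber(\cG/\cH)$, with its action, as an associated bundle; here, this is only a by-product (Remark \ref{rem:assoc}). Computing an invariant measure as a superjacobian is established practice in physics, see for instance \cite[Appendix F]{bcsz}. For the version of the criterion for densities on \emph{cs} manifolds, see \cite[Appendix C]{alldridge}, and for recent uses, see \cite[\S 5]{sv} and \cite{schmidt}.

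\medskip\noindent
Our conventions are as follows. Supermanifolds $\cX=(X,\cO_\cX)$ are real, smooth, Hausdorff and second countable. By $p\in\cX$ we mean a \emph{generalised point}, that is, a morphism $p:\cS\to\cX$ from an arbitrary supermanifold $\cS$, and we put $f(p)=p^*f$ for a superfunction $f$. All points in one formula have the same $\cS$. Elements of $X$ are called \emph{ordinary} points and are viewed as constant morphisms. Since the identity morphism is a point, a formula valid for all points is an identity of morphisms or of superfunctions. Throughout, $\cG$ is a Lie supergroup, $\cH$ is a closed subsupergroup, and $\fg$, $\fh$ are their Lie superalgebras. Neither group is assumed to be connected.

We use three facts from elementary supercalculus \cite{leites}.
\begin{itemize}
	\item \emph{The chain rule.} The Jacobian matrix of a composite is the product of the Jacobian matrices, also in the presence of parameters. We form these matrices with right partial derivatives, so that no signs occur.
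	\item \emph{Multiplicativity.} The Berezinian of an invertible even matrix is even and invertible. One has $\Ber(AB)=\Ber(A)\Ber(B)$, and $\Ber$ is unchanged by supertransposition.
	\item \emph{The inverse function theorem.} A morphism whose tangent map is bijective at an ordinary point is a local isomorphism near that point.
\end{itemize}

\section{Homogeneous superspaces}

\subsection{The quotient $\cG/\cH$}

The supermanifold $\cG/\cH$ goes back to Kostant \cite{kostant}. So that nothing is taken from \cite{ah}, we recall its standard construction by slices, \emph{cf.}~\cite[\S 3]{flv}. A reader who knows it may skip the proof.

\begin{Proposition}\label{prop:quot}
There are a supermanifold $\cX=\cG/\cH$ with base $X=G/H$ and a submersion $\pi:\cG\to\cX$ over the canonical projection, with the following properties.
\begin{enumerate}
	\item[(a)] $\pi(gh)=\pi(g)$ for $g\in\cG$, $h\in\cH$; the kernel of $T_1\pi$ is $\fh$; and $\pi$ has a section near every point of $X$.
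	\item[(b)] For open $U\subset X$, the map $\pi^*$ identifies $\cO_\cX(U)$ with the algebra of all $F\in\cO_\cG(\pi^{-1}(U))$ such that $F(gh)=F(g)$ for $h\in\cH$.
	\item[(c)] $\cG$ acts on $\cX$ in such a way that $g\,\pi(k)=\pi(gk)$ for $g,k\in\cG$.
\end{enumerate}
\end{Proposition}

\begin{proof}
In a chart of $\cG$, choose a subsupermanifold $\cW$ through $1$ with $\fg=T_1\cW\oplus\fh$, and let $\mu:\cW\times\cH\to\cG$ be the multiplication. By the inverse function theorem, after shrinking $\cW$, it is an open embedding on $\cW\times\cN$ for some open neighbourhood $\cN$ of $1$ in $\cH$. As $\mu$ commutes with right translations by $H$, it is a local isomorphism everywhere. Since $H$ has the relative topology, we may also arrange that $W^{-1}W\cap H\subset N$. If now $wh=w'h'$ for ordinary points, then $n=h'h^{-1}=w'^{-1}w\in N$ and $\mu(w,1)=\mu(w',n)$, whence $w=w'$ and $h=h'$. So $\mu$ is an open embedding, and the same holds for each translate $\gamma\cW$, $\gamma\in G$, in place of $\cW$.

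The space $X=G/H$ is Hausdorff and second countable. Define $\cO_\cX$ by (b). On the open subsupermanifold $\gamma\cW\times\cH$ of $\cG$, the condition in (b) says that $F(w,h)=F(w,1)$. Hence $\cX$ is a supermanifold, covered by copies of the $\gamma\cW$, over which $\pi$ is the first projection. This gives (a) and (b).

For the same reason, a morphism $\varphi$ defined on a product $\cY\times\cG$ and satisfying $\varphi(y,kh)=\varphi(y,k)$ factors uniquely through $\id\times\pi$: this is clear over each $\gamma\cW$, and the local factorisations agree by uniqueness. For $\cY=*$, this is the universal property by which $\cG/\cH$ is defined in \cite{ah}. For $\varphi(g,k)=\pi(gk)$, it yields the morphism $\cG\times\cX\to\cX$ in (c). The action axioms follow from the group axioms, again by uniqueness.
\end{proof}

We put $o=\pi(1)$, so that $\pi(g)=go$, and $ho=o$ for $h\in\cH$. Since $\pi$ has local sections, every point of $\cX$ is, locally on $\cS$, of the form $ko$ with $k\in\cG$. \emph{It therefore suffices to test identities on points of this form.}

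\subsection{The Jacobian of the action}

\begin{Definition}
Denote charts of $\cX$ by $x,y,z$ and their domains by $\cU_x,\cU_y,\cU_z$. The components of $y(gp)$ are superfunctions on the open subsupermanifold of $\cG\times\cX$ where $p\in\cU_x$ and $gp\in\cU_y$. Differentiating them with respect to the coordinates $x$ of the second factor, we define
\[
	J_{yx}(g,p)=\frac{\partial\,y(gp)}{\partial\,x(p)}\qquad\text{and}\qquad j_{yx}(g,p)=\Ber J_{yx}(g,p)\ .
\]
We fix a chart $e$ around $o$, and put $\chi(h)=j_{ee}(h,o)$ for $h\in\cH$.
\end{Definition}

\begin{Lemma}\label{lem:chain}
The superfunctions $j_{yx}$ are well defined, even and invertible. Whenever $p\in\cU_x$, $kp\in\cU_y$ and $gkp\in\cU_z$, we have
\begin{equation}\label{eq:chain}
	j_{zx}(gk,p)=j_{zy}(g,kp)\,j_{yx}(k,p)\ .
\end{equation}
Moreover, $\chi=\Ber\Ad_{\fg/\fh}$, so that $\cH$ acts on $\Ber((\fg/\fh)^*)$ by $\chi^{-1}$.
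\end{Lemma}

\begin{proof}
Differentiating $(gk)p=g(kp)$ in $p$ gives $J_{zx}(gk,p)=J_{zy}(g,kp)J_{yx}(k,p)$. As $J_{xx}(1,p)$ is the unit matrix, $J_{yx}(g,p)$ has the inverse $J_{xy}(g^{-1},gp)$. Taking Berezinians gives the first two statements.

Next, differentiate $\pi(hkh^{-1})=h\,\pi(k)$ in $k$ at $k=1$. In the basis of $T_o\cX$ given by $e$, we obtain
\[
	T_1\pi\circ\Ad(h)=J_{ee}(h,o)\circ T_1\pi\ .
\]
Since $T_1\pi$ is surjective with kernel $\fh$, this says that $J_{ee}(h,o)$ is a matrix of $\Ad_{\fg/\fh}(h)$. The action on the dual space is by the inverse supertranspose, whose Berezinian is $\chi(h)^{-1}$.
\end{proof}

\section{Invariant Berezinians}

\subsection{The Berezinian bundle}

We write out in charts the notions which occur in the theorem.

\begin{Definition}
Let $q$ be the odd dimension of $\cX$. The \emph{Berezinian bundle} $\Ber(\cX)=\Ber(T^*\cX)$ is the line bundle of parity $q$ with a frame $Dx$ over each chart, subject to
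\[
	Dy(p)=j_{yx}(1,p)\,Dx(p)\ .
\]
The supergroup $\cG$ acts on $T\cX$ by the matrices $J_{yx}$, on $T^*\cX$ by their inverse supertransposes, and on $\Ber(\cX)$ by the Berezinians of the latter:
\[
	g\cdot Dx(p)=j_{yx}(g,p)^{-1}\,Dy(gp)\ .
\]
These are the bundle and the action defined in \cite[4.9, 4.11]{ah}. Equation \eqref{eq:chain} with $k=1$ or $g=1$ shows that the last formula is independent of the charts, and for general $g$ and $k$, that it defines an action.

A global section $\omega$ is \emph{invariant} if $g\cdot\omega(p)=\omega(gp)$ for all $g\in\cG$, $p\in\cX$. The bundle is \emph{equivariantly trivial} if it is equivariantly isomorphic to the product bundle $\cX\times\Pi^q\R$, where $\Pi$ reverses parity and $\cG$ acts on the first factor only.
\end{Definition}

Thus, an invariant global section is the same thing as a family of superfunctions $f_x\in\cO_\cX(U_x)$, one for each chart, such that
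\begin{equation}\label{eq:inv}
	f_x(p)=f_y(gp)\,j_{yx}(g,p)\qquad\text{whenever }p\in\cU_x,\ gp\in\cU_y\ .
\end{equation}
Indeed, the case $g=1$ says that the $f_x\,Dx$ agree on overlaps, and the general case says that the resulting section is invariant. Likewise, an equivariant trivialisation is a morphism $(p,t)\mapsto t\,f_x(p)\,Dx(p)$, where $(f_x)$ is a solution of \eqref{eq:inv} by even invertible superfunctions.

\subsection{The unimodularity criterion}

\begin{Theorem}[Alldridge--Hilgert]\label{th:main}
For any closed subsupergroup $\cH$ of a Lie supergroup $\cG$, these three conditions are equivalent.
\begin{enumerate}
	\item $\Ber(\cG/\cH)$ is trivial as a $\cG$-equivariant bundle.
	\item There is a $\cG$-invariant global section $\omega\neq0$ of $\Ber(\cG/\cH)$.
	\item The coadjoint action induces the trivial action of $\cH$ on $\Ber((\fg/\fh)^*)$.
\end{enumerate}
When they hold, the invariant sections are the real multiples of the section whose coefficients are given by
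\begin{equation}\label{eq:formula}
	f_x(go)=j_{xe}(g,o)^{-1}\ .
\end{equation}
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:chain}, condition 3 means that $\chi=1$.

\smallskip\noindent
$1\Rightarrow2$. A solution of \eqref{eq:inv} by invertible superfunctions is non-zero.

\smallskip\noindent
$2\Rightarrow3$, \emph{and uniqueness}. Let $(f_x)$ solve \eqref{eq:inv}, and let $c=f_e(o)\in\R$. Setting $x=e$ and $p=o$ in \eqref{eq:inv}, we find, for every chart $y$,
\[
	f_y(go)=c\cdot j_{ye}(g,o)^{-1}\ .
\]
So the solution is given by $c$ times the expression \eqref{eq:formula}, and $c\neq0$ if the solution is non-zero. For $y=e$ and $g=h\in\cH$, the equation becomes $c=c\,\chi(h)^{-1}$. Hence $\chi=1$.

\smallskip\noindent
$3\Rightarrow1$. For $g\in\pi^{-1}(\cU_x)$ and $h\in\cH$, equation \eqref{eq:chain} gives
\begin{equation}\label{eq:right}
	j_{xe}(gh,o)=j_{xe}(g,o)\,\chi(h)\ .
\end{equation}
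Since $\chi=1$, Proposition \ref{prop:quot}\,(b) shows that \eqref{eq:formula} defines an even invertible superfunction $f_x$ on $\cU_x$. It suffices to test \eqref{eq:inv} on points $p=ko$, and there, by \eqref{eq:chain},
\[
	f_y(gp)\,j_{yx}(g,p)=\frac{j_{yx}(g,ko)}{j_{ye}(gk,o)}=\frac1{j_{xe}(k,o)}=f_x(p)\ .\qedhere
\]
\end{proof}

\begin{Remark}
We have stated condition 3 as it appears in the introduction of \cite{ah}. In the arXiv text of Theorem 4.13 itself, the module is printed as $(\fg/\fh)^*$, without the symbol $\Ber$. This is a misprint: the sphere $\mathrm{SO}(3)/\mathrm{SO}(2)$ has an invariant area form, although its isotropy representation is not trivial.

In condition 2, we assumed only that $\omega$ is not the zero section. That its coefficients are even and invertible is part of the conclusion.
\end{Remark}

\begin{Remark}\label{rem:assoc}
For arbitrary $\chi$, the same formulae recover, on the level of sections, the isomorphism $\Ber(\cG/\cH)\cong\cG\times^{\cH}\Ber((\fg/\fh)^*)$ of \cite[Corollary 4.12]{ah}, from which the theorem was originally deduced. To a section over $U\subset X$ with coefficients $f_x$, attach the superfunction
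\[
	F(k)=f_x(ko)\,j_{xe}(k,o)
\]
on $\pi^{-1}(U)$. It is independent of $x$ by \eqref{eq:chain}, and $F(kh)=\chi(h)F(k)$ by \eqref{eq:right}. This is the covariance condition which defines the sections of the associated bundle \cite[\S 2.2]{cfv}. Conversely, if $F$ satisfies it, then the quotients $F/j_{xe}(\cdot,o)$ descend to $\cX$ by \eqref{eq:right}, and they are the coefficients of a section by \eqref{eq:chain}. Finally, the pullback of the section by $g\in\cG$ has the coefficients $f_y(gp)\,j_{yx}(g,p)$, so by \eqref{eq:chain} it corresponds to $k\mapsto F(gk)$. The correspondence is therefore equivariant.
\end{Remark}

\end{document}
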